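\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Long holes and chromatic number:\\ a singly exponential bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott and Seymour proved a conjecture of Gy\'arf\'as, that for every $\ell$, graphs with no induced cycle of length more than $\ell$ have chromatic number bounded by a function of their clique number $\omega$. The known proofs give functions that are at least doubly exponential. Can the bound be made singly exponential, that is, $2^{\mathrm{poly}(\omega)}$? This was known for $\ell\le 4$, and we prove it for all $\ell$.

More precisely, we show that the chromatic number of such a graph is at most $2^{\mathrm{poly}(\omega)}$ times the largest chromatic number of a vertex neighbourhood. The proof uses the clique-multicovers with which Chudnovsky, Scott and Seymour found chandeliers in graphs of large chromatic number.
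\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and $N(v)$ for the set of neighbours of a vertex $v$. For $X\subseteq V(G)$, $\chi(X)$ means $\chi(G[X])$. A {\em hole} is an induced cycle of length at least four. The following was conjectured by Gy\'arf\'as~\cite{gyarfas} and proved by Chudnovsky, Scott and Seymour~\cite{longholes}.

\begin{thm}\label{css}
For every $\ell$ there is a function $f_\ell$ such that $\chi(G)\le f_\ell(\omega(G))$ for every graph $G$ with no hole of length more than $\ell$.
\end{thm}

How fast must $f_\ell$ grow? Its existence tells us nothing about this, since there are hereditary classes for which the best such function grows arbitrarily fast~\cite{bdw}. The proof of \ref{css} is by induction on $\omega$, and each step at least squares the previous bound, so the function it gives is at least doubly exponential. The stronger theorems of~\cite{chandeliers,longodd} build on the same argument.

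Better bounds are known in special cases. When $\ell=3$ the graphs are chordal, and $\chi=\omega$. When $\ell=4$, Scott and Seymour~\cite{survey}, who discuss the growth problem in their survey, obtained $\chi\le 10^{20}2^{\omega^2}$ (see also~\cite{he}). If we exclude a long induced path, which is a stronger assumption, then Gy\'arf\'as~\cite{gyarfas} gave an exponential bound. Its base was recently improved by Oum~\cite{oum}, and Nguyen~\cite{nguyen} proved a polynomial bound for the five-vertex path. But for $\ell\ge 5$ we know of no earlier bound on $f_\ell$ that is better than doubly exponential. We will prove:

\begin{thm}\label{main}
For every $\ell\ge 4$ there exists $c$ such that $\chi(G)\le 2^{\omega(G)^c}$ for every graph $G$ with no hole of length more than $\ell$.
\end{thm}

This is singly exponential in the sense that the exponent is a polynomial in $\omega$. We do not obtain a bound of the stricter form $C^{\omega}$, which is asked for in~\cite{survey} when $\ell=4$.

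The point is to make the inductive step linear.

\begin{thm}\label{step}
For every $\ell\ge 4$ there exists $c$ with the following property. Let $\kappa\ge 2$ and $\tau\ge 1$ be integers, and let $G$ be a graph with no hole of length more than $\ell$, such that $\omega(G)\le\kappa$ and $\chi(N(v))\le\tau$ for every vertex $v$. Then $\chi(G)\le 2^{\kappa^c}\tau$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{step}.\ \ }Let $f(\kappa)$ be the largest chromatic number of a graph with clique number at most $\kappa$ and no hole of length more than $\ell$. Neighbourhoods in such a graph have clique number at most $\kappa-1$, so $f(\kappa)\le 2^{\kappa^c}f(\kappa-1)$ for $\kappa\ge2$. Since $f(1)=1$, it follows that $f(\kappa)\le 2^{\kappa^{c+1}}$. This proves \ref{main}.~\bbox

The plan for \ref{step} comes from Chudnovsky, Scott and Seymour~\cite{longholes,chandeliers}. One chooses a clique whose second neighbourhood has large chromatic number, passes to that second neighbourhood, and repeats. Each pair of terms in the resulting sequence is arranged to be either ``independent'' or ``skew''. A long subsequence of either kind then yields the desired induced subgraph. For skew pairs it is essential that the cliques are as large as possible, so that a clique with one more vertex has a negligible second neighbourhood.

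There are two places where this is too expensive for us.
\begin{itemize}
\item In~\cite{longholes,chandeliers} one clique size is fixed for the whole sequence, and finding it involves iterating a function once more for each size that is tried. We choose the size afresh for each term, and measure each term on its own scale. Terms with the same clique size are then found by the pigeonhole principle.
\item The independent case was handled by making the covering sets stable, which costs a power of $\tau$, and by Ramsey arguments that need very many terms. We can afford only polynomially many terms. We give a different argument, which allows arbitrary edges between the covering sets.
\end{itemize}

Section 2 contains three short lemmas. The independent case occupies sections 3 and 4. In section 5 we show how to choose one term of the sequence, and in section 6 we prove \ref{step}.

\section{Three lemmas}

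From now on, $\ell,\kappa,\tau$ and $G$ are as in \ref{step}. A hole is {\em long} if its length is more than $\ell$. A number is {\em moderate} if it is at most $2^{\kappa^c}$, for some $c$ depending only on $\ell$.

Let $X,Y\subseteq V(G)$ be disjoint. Then $X$ is {\em complete} to $Y$ if all edges between them are present, and {\em anticomplete} to $Y$ if none are; and $X$ {\em covers} $Y$ if each vertex of $Y$ has a neighbour in $X$. For $W\subseteq V(G)$ and a nonempty clique $X\subseteq W$, let $N^1_W(X)$ be the set of vertices in $W\setminus X$ that are complete to $X$. Let $N^2_W(X)$ be the set of vertices in $W\setminus X$ that have a neighbour in $N^1_W(X)$ and none in $X$.

The first two lemmas are a form of an argument of Scott (see~\cite{longholes,survey}), based on the path argument of Gy\'arf\'as~\cite{gyarfas}.

\begin{thm}\label{path}
Let $N$ cover $B$, and suppose that every two vertices of $N$ are joined by a path whose interior is anticomplete to $B$. Let $\beta\ge0$, and suppose that for each $v\in B$, the set of vertices in $B$ with a neighbour in $N\cap N(v)$ has chromatic number at most $\beta$. Then $\chi(B)\le \ell(\beta+\tau)$.
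\end{thm}
\Proof Suppose not. Let $B_0$ be the vertex set of a component of $G[B]$ with maximum chromatic number, and let $v_0\in N$ have a neighbour in $B_0$. For $i=0,\ldots,\ell-1$ in turn, let $B_{i+1}$ be the vertex set of a component of $G[B_i\setminus N(v_i)]$ with maximum chromatic number, and choose $v_{i+1}\in B_i\cap N(v_i)$ with a neighbour in $B_{i+1}$. This is possible since $G[B_i]$ is connected and $\chi(B_{i+1})\ge\chi(B_i)-\tau>0$. Thus $v_0,\ldots,v_\ell$ form an induced path, $B_\ell$ is anticomplete to $\{v_0,\ldots,v_{\ell-1}\}$, and $\chi(B_\ell)>\ell\beta$.

Consequently some $b\in B_\ell$ has no neighbour in $N\cap N(v_i)$ for $1\le i\le \ell-1$. Let $y\in N$ be adjacent to $b$. Then $y\ne v_0$, and $y$ is nonadjacent to $v_1,\ldots,v_{\ell-1}$. Join $v_\ell$ to $y$ by a shortest path with interior in $B_\ell$, and join $y$ to $v_0$ by a shortest path with interior anticomplete to $B$. The three paths together form a long hole, a contradiction. This proves \ref{path}.~\bbox

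\begin{thm}\label{control}
If $W\subseteq V(G)$ and $\chi(W)\ge 12\ell\tau$, then $\chi(N^2_W(\{v\}))\ge \chi(W)/(4\ell)$ for some $v\in W$.
\end{thm}
\Proof Take a component of $G[W]$ with maximum chromatic number, and let $L_i$ be the set of its vertices at distance $i$ in it from some fixed vertex. Some $L_k$ has $\chi(L_k)\ge\chi(W)/2>\tau$, and so $k\ge2$. By \ref{path} applied to $L_{k-1}$ and $L_k$, there exists $v\in L_k$ such that the set of vertices at distance at most two from $v$ in $G[W]$ has chromatic number at least $\chi(W)/(2\ell)-\tau$. Deleting $v$ and its neighbours costs at most $2\tau$ more, and $3\tau\le\chi(W)/(4\ell)$. This proves \ref{control}.~\bbox

A {\em ring} of {\em length} $r\ge4$ is a cyclic sequence of $r$ disjoint nonempty sets, each inducing a connected subgraph, such that there is an edge between two of them if and only if they are consecutive.

\begin{thm}\label{ring}
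$G$ has no ring of length more than $\ell$.
\end{thm}
\Proof Contracting the sets of such a ring would give a long hole, so it suffices to show that contracting an edge $uv$ in a graph with no long hole cannot create one. If it did, the hole would contain the new vertex. The two neighbours of that vertex in the hole are joined in the original graph by an induced path with interior in $\{u,v\}$, so the original graph would have a hole at least as long. This proves \ref{ring}.~\bbox

\section{Arrays}

An {\em array} with $m$ {\em rows} and $n$ {\em columns} consists of sets $X_1,\ldots,X_m\subseteq V(G)$, vertices $c_1,\ldots,c_n$, and vertices $a(t,j)$ for $1\le t\le n$ and $1\le j\le m$, all distinct and disjoint from one another, with the following properties. (By ``row $j$'' we mean the set $\{a(t,j):1\le t\le n\}$.)
\begin{itemize}
\item $1\le |X_j|\le\kappa$ for each $j$, and $X_1,\ldots,X_m,\{c_1\},\ldots,\{c_n\}$ are pairwise anticomplete.
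\item $c_t$ is adjacent to $a(t',j)$ if and only if $t=t'$.
\item $X_j$ is complete to row $j$, and anticomplete to row $i$ for all $i>j$.
\item For all $i<j$, some vertex of $X_j$ is anticomplete to row $i$.
\end{itemize}
Nothing is assumed about the edges between the vertices $a(t,j)$. The array is {\em uniform} if for all $t,i,j$, the vertex $a(t,j)$ is complete or anticomplete to $\{a(t',i):t'>t\}$.

We need to exclude arrays with only polynomially many rows. For the rest of the paper, let
$$m=\kappa^{15\cdot 11^{2\ell}},\qquad n=2^{m(m^2+1)}.$$

\begin{thm}\label{uniform}
There is no uniform array with $m$ rows and $m+1$ columns.
\end{thm}
\Proof Suppose there is one. We refer to column indices as {\em times}. For $t\le m$, say that $(t,j)$ {\em misses} $i$ if $i\ne j$ and $a(t,j)$ is anticomplete to $\{a(t',i):t'>t\}$.

We will grow a long path backwards in time, starting from column $m+1$. First we must reserve a way to close it into a ring. For rows $j,k,k'$ with $j<k$ and $j<k'$ (possibly $k=k'$), let $T(j,k,k')$ be the set of times $t\le m$ such that $(t,k)$ misses $j$, and $(t,j)$ misses $k'$, and $(t,k)$ does not miss $k'$.

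\medskip
\noindent(1) {\em There exist $k,k'$ such that $|T(j,k,k')|\ge m/\kappa^6$ for at least $m/\kappa^6$ rows $j<\min(k,k')$.}

\medskip
Let $R$ be any set of $\kappa+1$ rows. For $t\le m$, let $D_t$ be the digraph on $R$ with an arc from $j$ to $i$ whenever $(t,j)$ misses $i$. Suppose that $D_t$ is acyclic at times $t_1<\cdots<t_{\kappa+1}$. For $s=1,\ldots,\kappa+1$ in turn, let $j_s$ be a sink of $D_{t_s}\setminus\{j_1,\ldots,j_{s-1}\}$. Then the vertices $a(t_s,j_s)$ form a clique of size $\kappa+1$, which is impossible.

So $D_t$ has a directed cycle for at least $m/2$ values of $t$. For each of them take a shortest directed cycle, let $j$ be its smallest row, and let $k,k'$ be the predecessor and successor of $j$. Then $t\in T(j,k,k')$. Since $2(\kappa+1)^3\le\kappa^6$, it follows that $R$ contains $j,k,k'$ with $|T(j,k,k')|\ge m/\kappa^6$. Call such a triple {\em frequent}.

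Now suppose that (1) is false. Repeatedly select the largest remaining row, and discard every $j$ such that $(j,k,k')$ is frequent for some selected $k,k'$. After $\kappa$ selections, at most $\kappa+\kappa^2m/\kappa^6<m$ rows have gone. Hence we can select $\kappa+1$ rows, and they contain no frequent triple, a contradiction. This proves (1).

\medskip
Fix such $k,k'$. A {\em route} of {\em length} $r\ge0$ consists of rows $k'=j_0>j_1>\cdots>j_{r+1}$, times $m+1=t_0>t_1>\cdots>t_r$, and vertices $x_s\in X_{j_s}$ $(1\le s\le r)$, such that for $1\le s\le r$:
\begin{itemize}
\item $(t_s,j_s)$ and $(t_s,j_{s+1})$ both miss each of $j_0,\ldots,j_{s-1}$; and
\item $x_s$ is anticomplete to the rows $j_{s+1},\ldots,j_{r+1}$.
\end{itemize}
We call $t_r$ its {\em last time}. Its {\em pieces} are the sets
\begin{align*}
P_0&=\{a(t_0,j_0),\,c_{t_0}\},\\
P_s&=\{a(t_{s-1},j_s),\,x_s,\,a(t_s,j_s),\,c_{t_s}\}\qquad(1\le s\le r),\\
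P_{r+1}&=\{a(t_r,j_{r+1})\}.
\end{align*}
Each piece induces a connected subgraph, and $c_{t_s}$ has a neighbour in $P_{s+1}$. Moreover, $P_s$ is anticomplete to $P_{s'}$ when $s'\ge s+2$. Indeed, if $a(t,j_{s'})\in P_{s'}$ then $t<t_s$ and $(t,j_{s'})$ misses $j_s$; and all other edges are excluded by the second bullet and the definition of an array.

\medskip
\noindent(2) {\em Let $p\ge\kappa^{15}$ be an integer, let $q=p^{11^\ell}$, and assume that $q\le m$. Let $S$ be a set of at least $m/p$ rows, all smaller than $k'$. For each $j\in S$ let $E_j,F_j\subseteq\{1,\ldots,m\}$ both have size at least $m/p$, where $(t,j)$ misses $k'$ for all $t\in E_j$. Then there exist $j_1,\ldots,j_\ell\in S$, and $S'\subseteq S$ with $|S'|\ge m/q$, such that for each $j\in S'$:
\begin{itemize}
\item there is a route with rows $k',j_1,\ldots,j_\ell,j$ and with last time in $E_j$; and
\item $|F_j\cap F_{j_1}\cap\cdots\cap F_{j_\ell}|\ge m/q$.
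\end{itemize}}

Let $p_r=p^{11^r}$. For $r=0,\ldots,\ell$ we construct rows $j_1,\ldots,j_r\in S$, vertices $x_1,\ldots,x_r$, and $S_r\subseteq S$ with $|S_r|\ge m/p_r$, such that for each $j\in S_r$:
\begin{itemize}
\item there is a route $Q_j$ with rows $k',j_1,\ldots,j_r,j$ and vertices $x_1,\ldots,x_r$, whose last time is in $E_j$ if $r\ge1$;
\item there is a set $E_j^r\subseteq E_j$ of at least $m/p_r$ times, all smaller than the last time of $Q_j$, such that $(t,j)$ misses $k',j_1,\ldots,j_r$ for all $t\in E^r_j$; and
\item the set $F_j^r=F_j\cap F_{j_1}\cap\cdots\cap F_{j_r}$ has size at least $m/p_r$.
\end{itemize}
For $r=0$ take $S_0=S$ and $E_j^0=E_j$. Suppose that we have done this for some $r<\ell$, and write $u=p_r$; thus $m\ge u^{11}$. Split each $E_j^r$ into an earlier part $E_j^-$ and a later part $E_j^+$, both of size at least $m/(3u)$. For $j<j'$ in $S_r$, say that $j$ is a {\em partner} of $j'$ if
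\begin{itemize}
\item[(a)] $|F^r_j\cap F^r_{j'}|\ge m/u^{10}$;
\item[(b)] $E_j^+\cap E_{j'}^+\ne\emptyset$; and
\item[(c)] $(t,j)$ misses $j'$ for at least $m/u^{10}$ times $t\in E_j^-$.
\end{itemize}

We claim that in every set $R\subseteq S_r$ of size $u^8$, some row is a partner of another. For each $j\in R$, delete from $F_j^r$ all the intersections $F_j^r\cap F_{j'}^r$ $(j'\in R)$ that have size less than $m/u^{10}$. At most $m/u^2$ times are deleted, so at least $m/(2u)$ remain. Hence some time survives for at least $|R|/(2u)$ rows, and every two of these rows satisfy (a). Some time belongs to $E_j^+$ for at least a fraction $1/(3u)$ of them. We obtain $R'\subseteq R$ with $|R'|\ge u^6/6$, in which every pair satisfies (a) and (b).

Suppose that no pair in $R'$ satisfies (c). Let $I$ be the set of pairs $(t,j)$ with $j\in R'$ and $t\in E_j^-$, such that $(t,j)$ misses no row of $R'$ larger than $j$. Then
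$$|I|\ge |R'|\left(\frac{m}{3u}-\frac{m}{u^2}\right)\ge\frac{u^5m}{36}>2\kappa m.$$
Number the rows of $R'$ as $1,\ldots,|R'|$ in increasing order. The difference between $t$ and the number of $j$ takes fewer than $2m$ values, so it is constant on some $\kappa+1$ members $(t,j)$ of $I$. These pairs can be listed so that both coordinates increase strictly. By uniformity, the corresponding vertices $a(t,j)$ form a clique, a contradiction. This proves the claim.

It follows that some $j'\in S_r$ has at least $m/u^{10}$ partners. For otherwise we could repeatedly select the largest remaining row of $S_r$ and discard its partners. Each step removes at most $2m/u^{10}$ rows, so we would select at least $u^9/2\ge u^8$ rows, none a partner of another.

Let $j_{r+1}=j'$. The partners of $j'$ are smaller than $j'$, so some $x_{r+1}\in X_{j'}$ is anticomplete to at least a fraction $1/\kappa$ of these rows. Let $S_{r+1}$ be the set of them; then $|S_{r+1}|\ge m/u^{11}=m/p_{r+1}$. For $j\in S_{r+1}$, obtain its new route by extending $Q_{j'}$ with the row $j$, the vertex $x_{r+1}$, and a time in $E_j^+\cap E_{j'}^+$. Let $E_j^{r+1}$ be the set of times in (c); they are all smaller than the new last time. Finally, $F_j^{r+1}$ is large enough by (a). This completes the construction, and taking $S'=S_\ell$ proves (2).

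\medskip
We will apply (2) twice. Choose $x\in X_k$ anticomplete to at least $m/\kappa^7$ of the rows given by (1). For each such row $j$, split $T(j,k,k')$ into three consecutive parts, each of size at least $m/\kappa^8$. Some time $\theta$ lies in the middle part for at least $m/\kappa^{15}$ of these rows; let $S$ be the set of them. For $j\in S$, let $F_j$ be the first part and $E_j$ the last part. So all times in $F_j$ are smaller than $\theta$, and all times in $E_j$ are larger.

For $t\in\bigcup_{j\in S}F_j$, let $U_t=\{a(t,k),x\}$. Its two vertices are adjacent, and one of them is adjacent to $a(m+1,k')$: namely $x$ if $k=k'$, and $a(t,k)$ otherwise, since $(t,k)$ does not miss $k'$. Also $U_t$ is anticomplete to $X_j$ for each $j\in S$, since $j<k$.

Apply (2) with $p=\kappa^{15}$, obtaining $q$, $j_1,\ldots,j_\ell$ and $S'$. For $j\in S'$ let $F_j'=F_j\cap F_{j_1}\cap\cdots\cap F_{j_\ell}$.

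\medskip
\noindent(3) {\em If $i,j\in S'$ and $t\in F_j'$, then $(t,k)$ misses $i$.}

\medskip
Take a route with rows $k',j_1,\ldots,j_\ell,i$ and last time in $E_i$, and let its pieces be $P_0,\ldots,P_{\ell+1}$. All its times are larger than $\theta$, and hence than $t$. Since $t\in F_{j_s}$, the pair $(t,k)$ misses $j_s$ for $1\le s\le\ell$. So $U_t$ is anticomplete to $P_1,\ldots,P_\ell$. If $(t,k)$ does not miss $i$, then $P_0,\ldots,P_{\ell+1},U_t$ is a ring, contrary to \ref{ring}. This proves (3).

\medskip
Now apply (2) to $S'$, with $q$ in place of $p$, and with $F_j'$ in place of both $E_j$ and $F_j$. This is allowed since $q^{11^\ell}=m$. We obtain a route of length $\ell$, all of whose rows except $k'$ belong to $S'$, and whose last time $t$ belongs to $F_j'$ for some $j\in S'$. Let its pieces be $P_0,\ldots,P_{\ell+1}$. By (3), $U_t$ is anticomplete to $P_1,\ldots,P_{\ell-1}$. There is an edge between $U_t$ and $P_0$, and $a(t,k)$ is adjacent to $c_t\in P_\ell$. Thus $P_0,\ldots,P_\ell,U_t$ is a ring, contrary to \ref{ring}. This proves \ref{uniform}.~\bbox

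Columns will be much cheaper than rows, and we can spend them to remove the hypothesis of uniformity.

\begin{thm}\label{array}
There is no array with $m$ rows and $n$ columns.
\end{thm}
\Proof Suppose there is one. Select its first column $t$, and classify the other columns $t'$ by the set of pairs $(j,i)$ such that $a(t,j)$ is adjacent to $a(t',i)$. There are at most $2^{m^2}$ classes; keep only a largest one, and repeat within it. Each round divides the number of available columns by at most $2^{m^2+1}$, so after $m$ rounds at least one remains. With the $m$ selected columns it forms a uniform array, contrary to \ref{uniform}. This proves \ref{array}.~\bbox

\section{Independent multicovers}

Following~\cite{chandeliers}, with a small change, an {\em independent multicover} of $C\subseteq V(G)$ of {\em length} $m$ is a sequence of pairs $(X_i,N_i)$ $(1\le i\le m)$, where all these sets and $C$ are pairwise disjoint, such that:
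\begin{itemize}
\item $X_i$ is a nonempty clique, complete to $N_i$ and anticomplete to $C$, and $N_i$ covers $C$;
\item for $i<j$, $X_i$ is anticomplete to $X_j\cup N_j$, and some vertex of $X_j$ is anticomplete to $N_i$.
\end{itemize}
To obtain an array from this, we need many vertices of $C$, each with a private neighbour in every $N_i$. We find them using VC-dimension, in the spirit of Bousquet and Thomass\'e~\cite{bt}.

A set $D$ is {\em shattered} by a family $\mathcal F$ if every subset of $D$ equals $D\cap F$ for some $F\in\mathcal F$. The {\em VC-dimension} of $\mathcal F$ is the largest size of a shattered set. We need the following weak form of the $\varepsilon$-net theorem of Haussler and Welzl~\cite{hw}.

\begin{thm}\label{net}
There is an absolute constant $\gamma$ with the following property. Let $d\ge1$ and $0<\eta\le 1$, and let $\mathcal F$ be a family of subsets of a finite set $V$, with VC-dimension at most $d$. If some probability distribution on $V$ gives each member of $\mathcal F$ probability at least $\eta$, then some subset of $V$ of size at most $\gamma(d/\eta)^2$ meets every member of $\mathcal F$.
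\end{thm}

\begin{thm}\label{independent}
There is a moderate number $A$ such that if $C\subseteq V(G)$ has an independent multicover of length $m$, then $\chi(C)\le A\tau$.
\end{thm}
\Proof Let $d=(m+n+\kappa)^\kappa$, $\eta=1/(2mn^2)$ and $A=\gamma(d/\eta)^2$. Then $A$ is moderate.

\medskip
\noindent(1) {\em The family $\{N(v):v\in V(G)\}$ has VC-dimension at most $d$.}

\medskip
By Ramsey's theorem, a shattered set of size $d$ would include a stable set $\{x_1,\ldots,x_m,c_1,\ldots,c_n\}$. For all $t,j$ there is a vertex $a(t,j)$ whose neighbours in this stable set are exactly $c_t$ and $x_j$. With $X_j=\{x_j\}$ this is an array, contrary to \ref{array}. This proves (1).

\medskip
Let $(X_i,N_i)$ $(1\le i\le m)$ be an independent multicover of $C$, and suppose that $\chi(C)>A\tau$. Then $C$ is not included in a union of at most $A$ neighbourhoods. By (1) and \ref{net}, no probability distribution on $V(G)$ gives probability at least $\eta$ to all the sets $N(c)$ $(c\in C)$. By the minimax theorem, there is therefore a probability distribution on $C$ under which $N(v)\cap C$ has probability less than $\eta$, for every $v\in V(G)$.

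For each $c\in C$ and each $j$, fix a neighbour $a_j(c)\in N_j$ of $c$. Choose $c_1,\ldots,c_n$ independently from our distribution. For $t\ne t'$, the probability that $c_{t'}$ is adjacent to one of $c_t,a_1(c_t),\ldots,a_m(c_t)$ is less than $(m+1)\eta\le 1/n^2$. So for some choice this happens for no pair $t\ne t'$. In particular the vertices $c_t$ are then distinct, and so are the vertices $a(t,j)=a_j(c_t)$. Together with $X_1,\ldots,X_m$ they form an array, contrary to \ref{array}. This proves \ref{independent}.~\bbox

\section{Choosing a clique}

A {\em weight} on a set $N$ is a function $w$ from the subsets of $N$ to the nonnegative reals, such that $w(\emptyset)=0$ and $w(Z)\le w(Z\cup Z')\le w(Z)+w(Z')$ for all $Z,Z'\subseteq N$. Each term of our sequence will come with its own weight. The third bullet below plays the part of being ``earthed'' in~\cite{chandeliers}, and the fourth plays the part of the maximality of the clique size.

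\begin{thm}\label{layer}
Let $\Lambda\ge4\ell$, and let $W\subseteq V(G)$ with $\chi(W)\ge 4\ell\kappa\Lambda^{\kappa+1}\tau$. Then there are disjoint sets $X,N,D\subseteq W$ and a weight $w$ on $N$, such that:
\begin{itemize}
\item $X$ is a nonempty clique, complete to $N$ and anticomplete to $D$;
\item $\chi(D)\ge\chi(W)/(8\ell\Lambda^\kappa)$;
\item $w(N\cap N(v))>1/(4\ell)$ for each $v\in D$; and
\item if $Y\subseteq W$ is a clique with $|Y|>|X|$, and $Z\subseteq N$ is complete to $Y$, then $w(Z)\le 2/\Lambda$.
\end{itemize}
\end{thm}
\Proof Choose a nonempty clique $X\subseteq W$ with $\Lambda^{|X|}\chi(N^2_W(X))$ maximum, and let $N=N^1_W(X)$ and $C=N^2_W(X)$. By \ref{control}, and since $|X|\le\kappa$,
$$\chi(C)\ge\frac{\chi(W)}{4\ell\Lambda^\kappa}\ge\kappa\Lambda\tau.$$
For $Z\subseteq N$, let $C(Z)$ be the set of vertices in $C$ with a neighbour in $Z$, and let $w(Z)=\chi(C(Z))/\chi(C)$. This is a weight.

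Let $Y,Z$ be as in the fourth bullet. Since $|Y|\ge2$, every vertex of $C(Z)$ either has a neighbour in $Y$ or belongs to $N^2_W(Y)$. From the choice of $X$,
$$\chi(C(Z))\le\kappa\tau+\chi(C)/\Lambda\le 2\chi(C)/\Lambda,$$
as required.

Let $B$ be the set of $v\in C$ with $w(N\cap N(v))\le1/(4\ell)$, and let $D=C\setminus B$. Every two vertices of $N$ have a common neighbour in $X$, so \ref{path} gives
$$\chi(B)\le\chi(C)/4+\ell\tau\le\chi(C)/2.$$
Hence $\chi(D)\ge\chi(C)/2$. This proves \ref{layer}.~\bbox

\section{Completing the proof}

\noindent{\bf Proof of \ref{step}.\ \ }Let $A$ be as in \ref{independent}, and define
$$h=\kappa(m+\ell)^\ell,\qquad \beta_j=\frac{1}{4\ell(2\ell\kappa)^j}\quad(1\le j\le h+1),\qquad \beta=\beta_{h+1},$$
$$\Lambda=\frac{2\ell}{\beta},\qquad K=8\ell\Lambda^\kappa(\kappa+1)^h,\qquad A'=\max(A,\,4\ell\kappa\Lambda^{\kappa+1}).$$
Since $h$ is a polynomial in $\kappa$, the number $K^hA'$ is moderate. So it suffices to obtain a contradiction from the assumption that $\chi(G)>K^hA'\tau$.

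We construct sets $V(G)=W_1\supseteq W_2\supseteq\cdots\supseteq W_{h+1}$, with $\chi(W_{j+1})\ge\chi(W_j)/K$ for each $j$. Thus they all have chromatic number more than $A'\tau$. Given $W_j$ with $j\le h$, let $X_j,N_j,D_j,w_j$ be obtained by applying \ref{layer} to it. We will choose $W_{j+1}\subseteq D_j$. We will also choose sets $N_{i,j}$ for $1\le i<j\le h+1$, with
$$N_i=N_{i,i+1}\supseteq N_{i,i+2}\supseteq\cdots\supseteq N_{i,h+1},$$
such that:

\medskip
\noindent(1) {\em $w_i(N_{i,j}\cap N(v))>\beta_j$ for all $i<j$ and all $v\in W_j$.}

\medskip
Suppose that $W_j$ and the sets $N_{i,j}$ $(i<j)$ have been chosen, where $j\le h$. For $i<j$, let $Z_{i,j}$ be the set of vertices in $N_{i,j}$ that are not complete to $X_j$. Say that $v\in D_j$ has {\em $i$-type} $0$ if
$$w_i(Z_{i,j}\cap N(v))\le\beta_j/(2\ell).$$
If not, then since $|X_j|\le\kappa$, there exists $x\in X_j$ such that the set of neighbours of $v$ in $N_{i,j}\setminus N(x)$ has $w_i$-weight more than $\beta_j/(2\ell\kappa)=\beta_{j+1}$. We choose one such $x$ and call it the $i$-type of $v$.

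Choose $W_{j+1}\subseteq D_j$ with $\chi(W_{j+1})\ge\chi(D_j)/(\kappa+1)^h\ge\chi(W_j)/K$, such that for each $i<j$ all its vertices have the same $i$-type.
\begin{itemize}
\item If this type is $0$, call the pair $(i,j)$ {\em skew}, and let $N_{i,j+1}=N_{i,j}\setminus Z_{i,j}$.
\item If it is $x\in X_j$, call the pair $(i,j)$ {\em independent}, and let $N_{i,j+1}=N_{i,j}\setminus N(x)$.
\end{itemize}
Then (1) holds for $(i,j+1)$: in the first case because $\beta_j-\beta_j/(2\ell)\ge\beta_{j+1}$, and in the second by the choice of $x$. It holds for $(j,j+1)$ by the third bullet of \ref{layer}. This completes the construction.

\medskip
There are at least $(m+\ell)^\ell$ indices $j$ for which the cliques $X_j$ all have the same size. By Ramsey's theorem, either $m$ of them are pairwise independent, or $\ell$ of them are pairwise skew. In the first case the corresponding pairs $(X_i,N_{i,h+1})$ form an independent multicover of $W_{h+1}$, since each $N_{i,h+1}$ covers $W_{h+1}$ by (1). This contradicts \ref{independent}.

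So there are pairwise skew indices $i_1<\cdots<i_\ell$ with $|X_{i_1}|=\cdots=|X_{i_\ell}|$. Choose $v_{\ell+1}\in W_{h+1}$.

\medskip
\noindent(2) {\em There exist $v_s\in N_{i_s}$ for $1\le s\le\ell$, such that $v_1,\ldots,v_{\ell+1}$ in order form an induced path.}

\medskip
By (1), $v_{\ell+1}$ has a neighbour $v_\ell\in N_{i_\ell}$. Suppose that $1\le s<\ell$ and we have chosen $v_{s+1},\ldots,v_{\ell+1}$. Write $i=i_s$ and $j=i_{s+1}$. Since $v_{s+1}\in N_j\subseteq W_j$, its set of neighbours in $N_{i,j}$ has $w_i$-weight more than $\beta_j$. Those not in $Z_{i,j}$ are complete to $X_j\cup\{v_{s+1}\}$, which is a clique in $W_i$ larger than $X_i$. So by \ref{layer} they have weight at most $2/\Lambda=\beta/\ell\le\beta_j/2$. Consequently
$$w_i(Z_{i,j}\cap N(v_{s+1}))>\beta_j/2.$$
On the other hand, $v_{s+2},\ldots,v_{\ell+1}$ belong to $W_{j+1}$. Since $(i,j)$ is skew, for each of them the set of its neighbours in $Z_{i,j}$ has weight at most $\beta_j/(2\ell)$. There are fewer than $\ell$ of them, so some $v_s\in Z_{i,j}$ is adjacent to $v_{s+1}$ and to none of them. This proves (2).

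\medskip
Finally, let $i=i_1$ and $Y=N_{i,h+1}$. For $1\le s\le\ell$, $Y$ is complete to $X_{i_s}$; this is clear for $s=1$, and holds for $s>1$ because $(i,i_s)$ is skew. Thus $Y\cap N(v_s)$ is complete to the clique $X_{i_s}\cup\{v_s\}\subseteq W_i$, and so $w_i(Y\cap N(v_s))\le\beta/\ell$ by \ref{layer}. But $w_i(Y\cap N(v_{\ell+1}))>\beta$ by (1). Hence some $y\in Y$ is adjacent to $v_{\ell+1}$ and to none of $v_1,\ldots,v_\ell$; and $y\ne v_1$, since $v_1$ is adjacent to $v_2$.

Let $x\in X_i$. Then $x$ is adjacent to $v_1$ and $y$, and nonadjacent to $v_2,\ldots,v_{\ell+1}$, since these belong to $D_i$. So $x,v_1,\ldots,v_{\ell+1},y$ in order form a hole of length $\ell+3$, a contradiction. This proves \ref{step}, and hence \ref{main}.~\bbox

The proof gives \ref{main} with $c=2^{O(\ell)}$. Can $c$ be taken independent of $\ell$, if we allow a bound of the form $2^{C(\ell)\omega^c}$? It would also be good to have a singly exponential bound when only long odd holes are excluded~\cite{longodd}. Our argument does not give this, because \ref{path} and \ref{uniform} do not control the parity of the holes that they find.

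\begin{thebibliography}{99}
\bibitem{bt} N. Bousquet and S. Thomass\'e, ``Scott's induced subdivision conjecture for maximal triangle-free graphs'', {\em Combin. Probab. Comput.} 21 (2012), 512--514.
\bibitem{bdw} M. Bria\'nski, J. Davies and B. Walczak, ``Separating polynomial $\chi$-boundedness from $\chi$-boundedness'', {\em Combinatorica} 44 (2024), 1--8.
\bibitem{longholes} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. III. Long holes'', {\em Combinatorica} 37 (2017), 1057--1072.
\bibitem{chandeliers} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings'', {\em J. Combin. Theory Ser. B} 150 (2021), 195--243.
\bibitem{longodd} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes'', {\em J. Combin. Theory Ser. B} 140 (2020), 84--97.
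\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} 19 (1987), 413--441.
\bibitem{hw} D. Haussler and E. Welzl, ``$\varepsilon$-nets and simplex range queries'', {\em Discrete Comput. Geom.} 2 (1987), 127--151.
\bibitem{he} W. He, Y. Shi, R. Wu and Z. Yao, ``The perfect divisibility and chromatic number of some odd hole-free graphs'', arXiv:2603.09549.
\bibitem{nguyen} T. H. Nguyen, ``Polynomial $\chi$-boundedness for excluding $P_5$'', arXiv:2512.24907.
\bibitem{oum} S. Oum, ``Coloring graphs with no long induced path'', arXiv:2609.08847.
\bibitem{survey} A. Scott and P. Seymour, ``A survey of $\chi$-boundedness'', {\em J. Graph Theory} 95 (2020), 473--504.
\end{thebibliography}

\end{document}
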